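\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Sim}{\mathsf{Sim}_\pi}
\newcommand{\SBTC}{\textsf{SBTC}}

\title{\textbf{Tracking the Length}:\\
A Short Proof of Efficient Coding for Interactive Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gelles and Sahai proved that every two-party protocol of length $T$ can be
simulated efficiently over a binary symmetric channel, with constant slowdown
and failure probability $2^{-\Omega(T)}$. We give a short, elementary proof of
this theorem. In every round, each party sends a constant-size hash of its
current transcript and a constant-size hash of that transcript's length. When
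the transcripts differ, the longer one is shortened. The proof has three steps:
\begin{itemize}
\item A random table of $O(T)$ bits, read at an offset that grows with time,
gives hashes that rarely collide in any possible execution.
\item From the hashed lengths, a shortest-path computation recovers the other
party's current length in almost every round.
\item Every round in which both hashes do their job makes progress.
\end{itemize}
The proof needs no tree codes, meeting points or small-bias spaces. The
simulation takes quadratic time in the worst case, and it also withstands a
small constant fraction of adversarial errors.
\end{abstract}

\section{Introduction}

Two parties wish to run a protocol of $T$ rounds over a channel that flips each
bit with probability $p<\frac12$. Encoding the messages separately, at constant
cost each, leaves a constant fraction of them wrong, and a single wrong message
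can spoil the rest of the conversation. Schulman~\cite{Sch92,Sch96} showed that
a constant slowdown nevertheless suffices for exponentially small failure
probability. Gelles and Sahai~\cite[Theorem~5.2]{GS11} achieved this with a
computationally efficient simulation that uses only $O(T)$ shared random bits
(see also the merged paper with Moitra~\cite{GMS14}). Their proof builds a
relaxed tree code from a small-bias sample space, runs Schulman's simulation on
it, and bounds the expected running time of a sequential decoder.

We reprove their theorem, as Theorem~\ref{thm:main} below, from first
principles. The argument consists of one union bound, one induction and one
potential function. It yields worst-case rather than expected efficiency. It
also allows the protocol to be chosen after the shared randomness, a case for
which \cite[Theorem~5.6]{GS11} needs a second tree code. We do not treat the
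other two applications in~\cite{GS11}, namely error rates close to $1/4$ and
multiparty protocols, and we do not optimize constants.

\paragraph{Our approach.}
Let each party keep its own version of the transcript. The obvious scheme
compares hashes of the two versions, continues if they agree, and backs up
otherwise. The obstacle is that the versions may have different lengths. If both
parties back up, the gap between them persists until they have erased
everything. So only the party with the longer version should back up, but
announcing a length costs $\log T$ bits per round.

The main observation is that a length is much easier to transmit than a
transcript. It changes by at most one per round, so a constant-size hash per
round is enough to follow it. It takes only $O(T)$ values, so the sequence of
lengths that best fits the received hashes can be found by dynamic programming.
Thus the only object that is ever decoded is a walk on a line. The transcripts,
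which walk on an exponentially large tree, are merely tested for equality.

It remains to get all the hashes out of $O(T)$ random bits. In round $t$ we hash
the $i$th letter of a string by looking it up in row $2t+i$ of a random table,
and we XOR the results. The first position at which two transcripts differ
retreats by at most one per round, while the offset advances by two. Hence the
collision equations of different rounds form a triangular system, and they are
exactly independent.

\paragraph{Comparison with earlier proofs.}
The simplest earlier proof we know is Haeupler's~\cite{Hae14}. It deals with
unequal lengths by \emph{meeting points}, an idea going back to~\cite{Sch92}.
The parties search for a common prefix at exponentially growing scales, vote on
two candidates at each scale, and keep further counters to detect that the
search itself has fallen out of step. The potential function has to account for
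all of these counters, and the short seed comes from small-bias
spaces~\cite{NN93}. Here Lemma~\ref{lem:track} replaces the meeting points,
Lemma~\ref{lem:table} replaces the small-bias hashing, and the potential depends
on the two transcripts alone. (Haeupler's scheme also has rate close to $1$ for
small noise, which ours does not.)

Brakerski and Kalai~\cite{BK12} work with chunks of logarithmic size, so they
can afford to send lengths outright. They then need Schulman's tree-code theorem
to protect each chunk. Explicit good tree codes were recently constructed by
Dittmer and Ostrovsky~\cite{DO26} and by Wang~\cite{Wan26}, who also gives an
efficient decoder. These open a route to deterministic simulation, which is a
stronger goal, but the constructions alone are considerably longer than the
proof below.

\paragraph{Other Related Work.}
Several of our ingredients are borrowed. The rule that the longer transcript
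backs up is that of~\cite{BK12} and of the large-alphabet scheme
in~\cite{Hae14}. Our potential is a variant of Schulman's \emph{mark}, and the
proof of Lemma~\ref{lem:track} adapts his error intervals~\cite{Sch96}. Tracking
a walk on a slowly growing graph over a noisy channel is the subject of the
trajectory codes of Ostrovsky, Rabani and Schulman~\cite{ORS09}. Our decoder is
the Viterbi algorithm~\cite{Vit67}, and its guarantee resembles the misdecoding
bounds for synchronization strings~\cite{HS17}. Allowing a small total number of
collisions along every path, instead of forbidding them, is the idea behind the
potent tree codes of~\cite{GS11}. The hash is tabulation hashing~\cite{Zob70}
with a shift, and triangularity arguments are familiar from random convolutional
tree codes~\cite{Sch96,SH11,Pud16}. To our knowledge, the new points are the use
of a decoded length in place of meeting points, and the double shift that
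preserves triangularity when letters are deleted. See~\cite{Gel17} for a survey
of the area.

\section{Preliminaries}

We use the model of~\cite{GS11}. In each round of a protocol $\pi$, Alice and
Bob send each other one bit, so a transcript is a string over
$\Sigma=\{0,1\}^2$. On inputs $x_A,x_B$, the letter that follows a partial
transcript $w$ is $(\pi_A(x_A,w),\pi_B(x_B,w))$. Any coins of $\pi$ are regarded
as part of the inputs. If $\pi$ has $T$ rounds, we set $N=2T$ and extend $\pi_A$
and $\pi_B$ by $0$ to all strings on which they are undefined. A simulation
\emph{succeeds} if both parties output the $T$-letter transcript of $\pi$.

A binary symmetric channel (BSC) flips each bit independently with a fixed
probability $p<\frac12$. Running times count operations on $O(\log T)$-bit
words.

We write $|u|$ for the length of a string $u$ and $u(i)$ for its $i$th letter.
A \emph{move} appends a letter to a string, deletes its last letter (if any), or
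leaves it unchanged. There are six moves.

\section{Separating Tables}

\subsection{Tables and Their Hashes}

A \emph{table} $R$ has an entry $R[j,\sigma]\in\{0,1\}^{500}$ for each row
$1\le j\le 3N$ and each letter $\sigma\in\Sigma$. For a time $t\le N$ and a
string $u$ with $|u|<t$, define
\[
h_t(u)=\bigoplus_{i=1}^{|u|}R[\,2t+i,\;u(i)\,].
\]

\begin{definition}
A \textbf{pair walk} is a sequence $(u_t,v_t)_{t=1}^N$ of pairs of strings, with
$u_1$ and $v_1$ empty, in which each of $u_{t+1}$ and $v_{t+1}$ is obtained by a
move from either $u_t$ or $v_t$. A time $t$ is a \textbf{collision} if
$u_t\ne v_t$ but $h_t(u_t)=h_t(v_t)$. A table is \textbf{separating} if every
pair walk has at most $N/50$ collisions.
\end{definition}

The two parties' transcripts will form a pair walk. The freedom to continue from
the \emph{other} string of the pair is needed only in Lemma~\ref{lem:track}.

\subsection{Random Tables Are Separating}

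\begin{lemma}\label{lem:table}
A uniformly random table is separating with probability at least $1-2^{-N}$.
\end{lemma}

\begin{proof}
Fix a pair walk, and let $c_t$ be the length of the longest common prefix of
$u_t$ and $v_t$. A move from either string removes at most one letter of this
prefix, so $c_{t+1}\ge c_t-1$. Hence the numbers $j_t=2t+c_t+1$ are strictly
increasing.

Suppose $u_t\ne v_t$. The common prefix cancels in $h_t(u_t)\oplus h_t(v_t)$.
What remains is one entry or two distinct entries of row $j_t$, XORed with
entries of later rows. Reveal the rows from last to first. Whether $t$ is a
collision is decided when row $j_t$ is revealed, and given all the later rows it
has probability exactly $2^{-500}$. Since the $j_t$ are distinct, any $k$ given
times are all collisions with probability at most $2^{-500k}$.

There are at most $(12\cdot12)^N$ pair walks and $2^N$ sets of times. So some
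pair walk has more than $N/50$ collisions with probability at most
$288^N\cdot2^{-10N}\le2^{-N}$.
\end{proof}

\subsection{Tracking a Length}\label{sec:track}

Identify an integer $\ell\ge0$ with the string made of $\ell$ copies of the
letter $00$, and let the \emph{tag} $\tau_t(\ell)$ be the value of $h_t$ on that
string. A \emph{length walk} is a sequence of nonnegative integers that starts
at $0$ and changes by at most $1$ in each step.

A sender follows a length walk $\lambda_1,\dots,\lambda_N$ and transmits
$\tau_t(\lambda_t)$ at time $t$. The receiver gets a possibly different value
$z_t$. The \emph{cost} of a sequence $\ell_1,\dots,\ell_t$ is the number of
$s\le t$ with $\tau_s(\ell_s)\ne z_s$. At time $t$, the receiver's \emph{guess}
$g_t$ is the last term of a cheapest length walk with $t$ terms, with ties broken
arbitrarily.

The guess is easy to compute. Let $D_t(\ell)$ be the least cost of a $t$-term
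length walk ending at $\ell$, which is infinite unless $0\le\ell<t$. For $t>1$
and $0\le\ell<t$,
\[
D_t(\ell)=\mathbf 1[\tau_t(\ell)\ne z_t]
+\min\{D_{t-1}(\ell-1),\,D_{t-1}(\ell),\,D_{t-1}(\ell+1)\},
\]
and $g_t$ is a minimizer of $D_t$. One running XOR gives all the tags
$\tau_t(\ell)$, so each guess takes $O(N)$ operations.

\begin{lemma}\label{lem:track}
Suppose the table is separating, and $z_t\ne\tau_t(\lambda_t)$ for at most $e$
values of $t$. Then $g_t\ne\lambda_t$ for at most $2e+N/50$ values of $t$.
\end{lemma}

\begin{proof}
We collect all the wrong guesses into a single sequence. We claim that for every
$t$ there is a sequence $\mu_1,\dots,\mu_t$ of nonnegative integers such that
\begin{enumerate}
\item[(i)] $\mu_1=0$, and each later $\mu_s$ is within $1$ of $\mu_{s-1}$ or of
$\lambda_{s-1}$;
\item[(ii)] its cost is at most the cost of $\lambda_1,\dots,\lambda_t$;
\item[(iii)] $\mu_s\ne\lambda_s$ for every $s\le t$ with $g_s\ne\lambda_s$.
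\end{enumerate}
For $t=1$ take $\mu_1=0$. For $t>1$, let $\ell_1,\dots,\ell_t$ be a cheapest
length walk, with $\ell_t=g_t$. Let $r$ be the last time before $t$ with
$\ell_r=\lambda_r$, which exists because $\ell_1=\lambda_1=0$. Take the sequence
given by induction for $r$, and append $\ell_{r+1},\dots,\ell_t$. Then (i) holds
because $\ell_r=\lambda_r$. For (ii), note that
$\ell_1,\dots,\ell_r,\lambda_{r+1},\dots,\lambda_t$ is also a length walk, so by
minimality $\ell$ costs no more than $\lambda$ at the times $r+1,\dots,t$.
Finally, (iii) holds because $\ell_s\ne\lambda_s$ for $r<s<t$ and $\ell_t=g_t$.

Now take $t=N$. By (i), $(\lambda_s,\mu_s)_{s=1}^N$ is a pair walk. If
$g_s\ne\lambda_s$, then $\mu_s\ne\lambda_s$ by (iii). So either $s$ is a
collision, or at least one of $\tau_s(\lambda_s)$ and $\tau_s(\mu_s)$ differs
from $z_s$. The first case occurs at most $N/50$ times, and by (ii) the second
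occurs at most $2e$ times.
\end{proof}

\section{Simulation with Adversarial Errors}

The simulation $\Sim$ appears in Figure~\ref{fig:sim}. It has $N$ rounds, and in
each round each party sends one message of $1001$ bits. A message is
\emph{corrupted} if it is received with any change.

\begin{figure}[htb]
\begin{framed}
Alice holds a string $u$, initially empty. For $t=1,\dots,N$:
\begin{enumerate}
\item Send $h_t(u)$, the tag $\tau_t(|u|)$, and the bit $a=\pi_A(x_A,u)$.
\item Receive a hash $h'$, a tag $z_t$, and a bit $b$. From $z_1,\dots,z_t$,
compute the guess $g_t$ of Bob's length as in Section~\ref{sec:track}.
\item If $h'=h_t(u)$, append the letter $(a,b)$ to $u$.\\
Otherwise, if $|u|\ge g_t$, delete the last letter of $u$ (if any).\\
Otherwise, leave $u$ unchanged.
\end{enumerate}
Output the first $T$ letters of $u$.
\end{framed}
\caption{The simulation $\Sim$. Bob acts in the same way on his string $v$,
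sending $\pi_B(x_B,v)$ and placing his own bit second in each letter he appends.}
\label{fig:sim}
\end{figure}

\begin{theorem}\label{thm:adv}
Suppose the parties share a separating table. For every protocol $\pi$ of length
$T$ and all inputs, $\Sim$ succeeds whenever at most $N/50$ of its $2N$ messages
are corrupted.
\end{theorem}

The statement involves no probability, so the protocol, the inputs and the
corruptions may all depend on the table. We show that few rounds are bad, and
that a few bad rounds cannot undo the progress made in the others.

\begin{proof}
Call round $t$ \emph{bad} if one of its messages is corrupted, if $t$ is a
collision for the parties' strings $(u,v)$ at the start of the round, or if a
party guesses the other's length wrongly. The first two events occur at most
$N/50$ times each, since the parties' strings form a pair walk. Each party's
lengths form a length walk, so Lemma~\ref{lem:track}, applied in both directions,
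bounds the number of wrong guesses by $2(N/50)+2(N/50)$. Hence the number $B$ of
bad rounds is at most $6N/50$.

Let $c$ be the length of the longest common prefix of $u$ and $v$, and let
$d=|u|+|v|-2c$ be their distance in the tree of strings. The potential $c-d$
starts at $0$, and a round changes it as follows.
\begin{itemize}
\item In a good round with $u=v$, both parties append the same letter. So $c$
grows by $1$ and $d$ remains $0$.
\item In a good round with $u\ne v$, the longer string loses its last letter and
the shorter is unchanged; if the lengths are equal, both lose a letter. The
deleted letters lie beyond the common prefix. So $c$ is unchanged and $d$ drops
by at least $1$.
\item In a bad round each party still makes just one move. So $c$ drops by at
most $1$ and $d$ grows by at most $2$.
\end{itemize}
At the end, therefore,
\[
c\;\ge\;c-d\;\ge\;(N-B)-3B\;\ge\;26N/50\;>\;T.
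\]

Regardless of the noise, the first bit of each letter of $u$ is the value of
$\pi_A(x_A,\cdot)$ on the letters before it. Likewise, the second bit of each
letter of $v$ is the value of $\pi_B(x_B,\cdot)$ on the letters before it. By
induction on the position, every common prefix of $u$ and $v$ agrees with the
noiseless transcript. Both outputs are therefore correct.
\end{proof}

\section{Efficient Simulation with Random Errors}

\subsection{The Main Theorem}

\begin{theorem}[Main]\label{thm:main}
Fix $p<\frac12$. Every two-party protocol $\pi$ of length $T$ can be simulated
over a BSC with crossover probability $p$, using $O(T)$ transmitted bits and
$O(T)$ pre-shared random bits, with failure probability $2^{-\Omega(T)}$. In the
worst case, each party performs $O(T^2)$ operations and $2T$ evaluations of its
next-bit function.

The pre-shared bits may be replaced by a pre-shared small-biased tree code
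(\SBTC), as in~\cite{GS11}, or dispensed with if Alice has private coins. Either
change adds only polynomial time.
\end{theorem}

\begin{proof}
Use the shared bits as the table; there are $m=3N\cdot4\cdot500=O(T)$ of them.
Run $\Sim$, repeating every bit an odd number of times and decoding it by
majority. A constant number of repetitions, depending only on $p$, ensures that
each message is corrupted with probability at most $2^{-150}$, independently of
the others. By a union bound over sets of messages, more than $N/50$ are
corrupted with probability at most
\[
2^{2N}\cdot2^{-150N/50}=2^{-N}.
\]
By Lemma~\ref{lem:table} and Theorem~\ref{thm:adv}, the simulation fails with
probability at most $2\cdot2^{-N}$. Each of the $N$ rounds takes $O(1)$
transmitted bits, $O(N)$ operations and one evaluation of the next-bit function.
The two variants are treated in the next subsection.
\end{proof}

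\subsection{Other Ways to Obtain the Table}

\paragraph{From a pre-shared \SBTC.}
We include this case only to match the wording of~\cite{GS11}. By definition
\cite[Definition~10]{GS11}, an \SBTC{} of depth $m$ is specified by $O(m)$ random
bits. Its labels form a string of at least $m$ bits, each computable in time
polynomial in $m$, in which every nonempty parity has bias at most $2^{-m}$. Use
the first $m$ bits as the table. By Fourier inversion, each table then has
probability at most $2^{-m}+2^{-m}$, which is twice its uniform probability. So
the failure probability in Lemma~\ref{lem:table} at most doubles, and the
simulation fails with probability at most $3\cdot2^{-N}$.

\paragraph{With nothing pre-shared.}
We use a classical fact about one-way communication~\cite{For66,Jus72}. For
every $p<\frac12$ there are binary codes that map $m$ bits to $O(m)$ bits, can be
constructed, encoded and decoded in polynomial time, and have error probability
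$2^{-\Omega(m)}$ over the BSC. Alice draws the table and sends it with such a
code before the simulation starts. This adds $O(T)$ transmitted bits and
$2^{-\Omega(T)}$ to the failure probability, which completes the proof of
Theorem~\ref{thm:main}.

\end{document}
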